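\documentclass[11pt,reqno]{amsart}

\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{{}^bT}

\begin{document}

\title[The $h$-principle for $b$-contact structures]{A short proof of the $h$-principle for fully overtwisted $b$-contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $b$-contact structure is a contact structure on the $b$-tangent bundle of a manifold with a distinguished hypersurface. Cardona and Oms proved that, in dimension three, the fully overtwisted ones satisfy an $h$-principle in which the one-dimensional leaves can be prescribed. We give a short proof of their theorem. All the convex surface theory in the original argument is replaced by a shear of the $b$-tangent bundle, obtained from a primitive of one explicit two-form. The same shear gives a necessary and sufficient condition for two fully overtwisted structures to be $b$-isotopic.
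\end{abstract}

\maketitle

\section{Introduction}

The vector fields tangent to a closed surface $Z$ in a three-manifold $M$ are the sections of Melrose's $b$-tangent bundle \cite{Me}. Miranda and Oms \cite{MO} initiated the study of contact structures on this bundle, called \emph{$b$-contact structures}. Such a structure is an ordinary contact structure on $M\setminus Z$. It also defines a Jacobi structure on $M$, whose one-dimensional leaves form a multicurve in $Z$, the \emph{dividing set}. The structure is \emph{fully overtwisted} when each component of $M\setminus Z$ contains an overtwisted disk. Cardona and Oms \cite[Theorem 1]{CO} showed that fully overtwisted structures satisfy an $h$-principle with prescribed dividing set. The purpose of this article is to prove their theorem more simply.

The statement needs some terminology. Plane fields are cooriented, $b$-contact structures are positive, and a \emph{$b$-isotopy} is an isotopy of $M$ preserving $Z$. A \emph{set of separating curves} is the regular zero set $\Gamma$ of a function $u$ on $Z$ that changes sign on every component, together with the two sides $Z_\pm=\{\pm u\geq 0\}$. Isotopies of such sets respect the sides. For a component $\Sigma$ of $Z$ we write $\Sigma_\pm=\Sigma\cap Z_\pm$. A dividing set can be defined for any $b$-plane field. We call the field \emph{admissible} if this set meets every component of $Z$ and the contact inequality holds at its points (Definition \ref{def:adm}).

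\begin{thm}\label{thm:main}
Let $(M,Z)$ be a closed oriented three-dimensional $b$-manifold.
\begin{enumerate}
\item[(a)] Let $\eta$ be a $b$-plane field, with Euler class $e(\eta)$, and let $\Gamma\subset Z$ be a set of separating curves. There is a fully overtwisted $b$-contact structure homotopic to $\eta$ with dividing set $\Gamma$ if and only if
\begin{equation}\label{eq:euler}
\chi(\Sigma_+)-\chi(\Sigma_-)=\langle e(\eta),[\Sigma]\rangle\quad\text{for every component $\Sigma$ of $Z$.}
\end{equation}
\item[(b)] Two fully overtwisted $b$-contact structures are $b$-isotopic if and only if they are homotopic through admissible $b$-plane fields. In particular, they are $b$-isotopic whenever they have isotopic dividing sets and are homotopic relative to $Z$.
\end{enumerate}
\end{thm}

Part (a) and the last sentence of (b) are the theorem of Cardona and Oms. They write \eqref{eq:euler} as a single equation on $Z$. It has to be read on each component, and $\Gamma$ has to meet each component, because every $b$-contact structure has these properties (Lemmas \ref{lem:adm} and \ref{lem:euler}, both also found in \cite{CO}). The meaning of ``homotopic relative to $Z$'' is recalled in Remark \ref{rem:rel}.

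We keep the overall plan of \cite{CO}, which is to solve the problem near $Z$ and then apply Eliashberg's theorem \cite{El} away from $Z$. That theorem is the case $Z=\emptyset$ of the statement, and it is the only result of contact topology that we use without proof. We also keep their observation that the contact condition along $Z$ involves only the restriction $u\frac{dz}{z}+\beta$ of the form to $Z$; compare del Pino and Witte \cite{dPW}.

The simplification is in the work near $Z$. The original proof first puts $b$-contact structures in an $\R$-invariant normal form. It then chooses a Morse function adapted to $\Gamma$ and invokes the main theorem of \cite{COM}, which assembles an invariant contact form from local models. Finally, it adapts Giroux's flexibility argument \cite{Gi} to compare two germs. Here we substitute $\frac{dz}{z}+\lambda$ for $\frac{dz}{z}$, where $\lambda$ is a one-form on $Z$. This \emph{shear} preserves the homotopy class and the dividing set, and it adds $u^2d\lambda$ to the contact inequality. The one-forms $\lambda$ that make the inequality true therefore form a convex set, and one formula shows that this set is not empty (Lemma \ref{lem:key}). Non-emptiness leads to (a), and convexity to (b).

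That separating curves can be realized by invariant contact forms is classical. It goes back to Lutz \cite{Lu} and Giroux \cite{Gi}, and other constructions appear in \cite{Li,DG,COM}. The effect of a shear is the familiar effect of changing the connection on a circle bundle, see \cite[Lemma 3.1]{DG}. The pair $(u,-{*du})$ from which we start was used by Komendarczyk \cite{Ko} and Lisi \cite{Li}, with $u$ an eigenfunction of the Laplacian. The step that we have not seen elsewhere is the choice of $\lambda$ in Lemma \ref{lem:key}. It corrects any admissible pair at once, without cutting the surface into pieces.

\subsection*{Organization of the article}
Section \ref{sec:prel} fixes conventions and recalls the theorems of Eliashberg and Gray. The shear is constructed in Section \ref{sec:shear}. In Section \ref{sec:fot} we compute the Euler class and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

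\subsection{Contact topology}

We use Eliashberg's theorem \cite{El} in its relative form. The following is the three-dimensional case of the assertion about $\pi_0$ in \cite[Theorem 1.2]{BEM}.

\begin{theorem}[Eliashberg]\label{thm:eli}
Let $N$ be an oriented three-manifold and $A\subset N$ a closed set whose complement is non-empty, connected and relatively compact.
\begin{enumerate}
\item[(a)] A plane field that is positive contact near $A$ is homotopic, relative to a neighborhood of $A$, to a positive contact structure that is overtwisted on $N\setminus A$.
\item[(b)] Suppose that two positive contact structures are overtwisted on $N\setminus A$ and homotopic as plane fields relative to a neighborhood of $A$. Then they are homotopic through contact structures relative to a neighborhood of $A$.
\end{enumerate}
\end{theorem}

All homotopies are parametrized by $[0,1]$. The conditions we impose on them are open, so we may take them to be smooth.

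\subsection{$b$-geometry}

Throughout, $M$ is a closed orientable three-manifold, $Z\subset M$ is a closed surface, and $\bT M$ is oriented. The ratio of a volume form to a $b$-volume form has $Z$ as its regular zero set. Hence $Z$ has a neighborhood $U=Z\times(-1,1)$, whose last coordinate we call $z$. Over $U$ we have
\[
\bT M=\R\, z\partial_z\oplus TZ .
\]
The anchor $\pi\colon\bT M\to TM$ is an isomorphism off $Z$. Along $Z$ its image is $TZ$ and its kernel is spanned by $z\partial_z$, a section of $\bT M|_Z$ that every $b$-isotopy preserves. We orient $Z$ by an area form $\Omega$ with $\frac{dz}{z}\wedge\Omega>0$.

A \emph{$b$-plane field} is the kernel $\eta$ of a nowhere vanishing section $\alpha$ of $\bT^*M$, given up to a positive factor. We orient $\eta$ by declaring a two-form $\sigma$ positive on it when $\alpha\wedge\sigma>0$. Along $Z$ we write
\[
\alpha|_Z=u\,\frac{dz}{z}+\beta,\qquad u\in C^\infty(Z),\quad\beta\in\Omega^1(Z),
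\]
and call $(u,\beta)$ the \emph{trace} of $\alpha$. The \emph{dividing set} of $\eta$ is $\Gamma=\{u=0\}$, with sides $Z_\pm=\{\pm u\geq0\}$. It consists of the points of $Z$ where $\ker\pi\subset\eta$.

We apply Theorem \ref{thm:eli} only in the following situation. The manifold $N$ runs over the components of $M\setminus Z$, oriented by $\bT M$, and $A=N\cap A_\delta$, where $A_\delta=Z\times[-\delta,\delta]$ and $0<\delta<1$. Then $N\setminus A$ is relatively compact in $N$, and it is connected because it is diffeomorphic to $N$. The resulting homotopies are constant on $A$, so they extend across $Z$ to homotopies of $b$-plane fields.

\subsection{The $b$-contact condition}

The form $\alpha$ is \emph{contact} at a point if $\alpha\wedge d\alpha>0$ there, as a section of $\bigwedge^3\bT^*M$. If this holds on all of $M$, then $\ker\alpha$ is a \emph{$b$-contact structure}. Writing $\alpha=u_z\frac{dz}{z}+\beta_z$ on $U$ and $d_Z$ for the differential of $Z$, we find
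\[
d\alpha=d_Zu_z\wedge\frac{dz}{z}+d_Z\beta_z+z\,\frac{dz}{z}\wedge\partial_z\beta_z .
\]
The last term vanishes at $z=0$. So along $Z$ we have
\begin{equation}\label{eq:Q}
\alpha\wedge d\alpha=\frac{dz}{z}\wedge Q(u,\beta),\qquad Q(u,\beta):=u\,d\beta+\beta\wedge du .
\end{equation}
Thus $\alpha$ is contact along $Z$, and hence near $Z$, exactly when $Q(u,\beta)>0$.

Gray stability was extended to $b$-forms in \cite{MO}. We include the usual proof.

\begin{lemma}\label{lem:gray}
Let $K$ be either $Z$ or $M$, and let $\alpha_t$ be a path of $b$-forms that are contact at every point of $K$. There is a $b$-isotopy $\varphi_t$ such that, on a neighborhood of $K$ independent of $t$, the form $\varphi_t^*\alpha_t$ is a positive multiple of $\alpha_0$.
\end{lemma}

\begin{proof}
All the $\alpha_t$ are contact on some open set $V\supset K$. There $d\alpha_t$ is non-degenerate on $\ker\alpha_t$, so a unique section $X_t$ of $\ker\alpha_t$ satisfies $\dot\alpha_t+\iota_{X_t}d\alpha_t=\mu_t\alpha_t$ for some function $\mu_t$. Multiply $X_t$ by a function supported in $V$ and equal to $1$ near $K$. The resulting vector field is tangent to $Z$, so its flow $\varphi_t$ is a $b$-isotopy. Trajectories starting close enough to $K$ stay where the cut-off equals $1$. Along them, Cartan's formula gives $\frac{d}{dt}\varphi_t^*\alpha_t=(\mu_t\circ\varphi_t)\,\varphi_t^*\alpha_t$, first off $Z$ and then on $Z$ by continuity. Integrating in $t$ proves the claim.
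\end{proof}

\subsection{Jacobi structures}

We check that the dividing set of a $b$-contact structure $\xi=\ker\alpha$ is the union of its one-dimensional leaves. Let $R$ be the Reeb $b$-vector field, and let $\Lambda$ be the section of $\bigwedge^2\xi$ inverse to $d\alpha|_\xi$. The Jacobi structure is $(\pi(\Lambda),\pi(R))$. The tangent spaces of its leaves are spanned by $\pi(R)$ and the image of $\pi(\Lambda)$.

Off $Z$ this span is $TM$. On $Z\setminus\Gamma$ the anchor maps $\xi$ isomorphically onto $TZ$, so the span is $TZ$. On $\Gamma$ we have $\ker\pi\subset\xi$ and $R\notin\xi$. Hence $\pi(\Lambda)=0$ and $\pi(R)\neq0$ there, and the span is a line.

\section{Shearing along the critical surface}\label{sec:shear}

\begin{definition}\label{def:adm}
A pair $(u,\beta)\in C^\infty(Z)\times\Omega^1(Z)$ is \emph{admissible} if $u$ has a zero on every component of $Z$ and $\beta\wedge du>0$ at every zero of $u$. A $b$-plane field $\ker\alpha$ is \emph{admissible} if the trace of $\alpha$ is.
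\end{definition}

For an admissible pair, $\{u=0\}$ is a set of separating curves and $u\frac{dz}{z}+\beta$ vanishes nowhere. By \eqref{eq:Q}, the inequality in the definition says that $\alpha$ is contact at the points of $\Gamma$. Admissibility therefore does not depend on the defining form, and $b$-isotopies preserve it.

\begin{lemma}\label{lem:adm}
Every $b$-contact structure is admissible.
\end{lemma}

\begin{proof}
If $u$ had no zero on some component of $Z$, then $d(\beta/u)=Q(u,\beta)/u^2$ would be an exact area form on that closed surface. This contradicts Stokes' theorem.
\end{proof}

The next lemma is the main step of the article.

\begin{lemma}\label{lem:key}
For every admissible pair $(u,\beta)$, the set
\[
S(u,\beta)=\{\lambda\in\Omega^1(Z)\mid Q(u,\beta+u\lambda)>0\}
\]
is convex and non-empty.
\end{lemma}

\begin{proof}
Since $u\,d(u\lambda)+u\lambda\wedge du=u^2d\lambda$, we have
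\begin{equation}\label{eq:shear}
Q(u,\beta+u\lambda)=Q(u,\beta)+u^2d\lambda ,
\end{equation}
and convexity follows.

To find an element, we may assume that $Z$ is connected and $\int_Z\Omega=1$. Write $Q(u,\beta)=h\Omega$. The function $u$ has no zero on the compact set $\{h\leq0\}$, so there is a constant $C>0$ with $h+Cu^2>0$ on $Z$. Near one of its zeros $u$ is a coordinate, so $u^{-2}$ is not integrable. By monotone convergence,
\[
m_\varepsilon:=\int_Z\frac{\Omega}{u^2+\varepsilon}\longrightarrow+\infty\qquad\text{as }\varepsilon\to0^+ .
\]
The two-form
\[
C\Big(1-\frac{1}{m_\varepsilon(u^2+\varepsilon)}\Big)\Omega
\]
has integral zero, so it equals $d\lambda$ for some $\lambda\in\Omega^1(Z)$. By \eqref{eq:shear},
\[
Q(u,\beta+u\lambda)\geq\Big(h+Cu^2-\frac{C}{m_\varepsilon}\Big)\Omega ,
\]
which is positive when $\varepsilon$ is small.
\end{proof}

\begin{proposition}\label{prop:shear}
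\leavevmode
\begin{enumerate}
\item[(a)] An admissible $b$-plane field is homotopic to one that is contact along $Z$ and has the same dividing set.
\item[(b)] If two $b$-contact structures are homotopic through admissible $b$-plane fields, then they are homotopic through $b$-plane fields that are contact along $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=\rho(z)\,z\partial_z$, where $\rho$ has compact support in $(-1,1)$ and $\rho(0)=1$. Given a nowhere vanishing $b$-form $\alpha$ and a one-form $\lambda$ on $Z$, pulled back to $U$, define the \emph{shear}
\[
\alpha^\lambda=\alpha+\alpha(v)\,\lambda .
\]
This is a $b$-form on all of $M$. If $\alpha$ has trace $(u,\beta)$, then $\alpha^\lambda$ has trace $(u,\beta+u\lambda)$. Moreover $\alpha^\lambda$ vanishes nowhere: we have $\alpha^\lambda(v)=\alpha(v)$, and $\alpha^\lambda=\alpha$ wherever $\alpha(v)=0$.

(a) Choose $\lambda\in S(u,\beta)$ and take the homotopy $\ker\alpha^{t\lambda}$.

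(b) Let $\ker\alpha_t$ be the given homotopy, and let $S_t$ be the set that Lemma \ref{lem:key} attaches to the trace of $\alpha_t$. An element of $S_t$ belongs to $S_{t'}$ for all $t'$ close to $t$, and $0$ belongs to $S_0$ and to $S_1$. The sets $S_t$ are convex and non-empty, so a partition of unity on $[0,1]$ gives a smooth path $\lambda_t\in S_t$ with $\lambda_0=\lambda_1=0$. Take the homotopy $\ker\alpha_t^{\lambda_t}$.
\end{proof}

\section{Fully overtwisted $b$-contact structures}\label{sec:fot}

\subsection{The Euler class along the critical surface}

The following formula is well known for convex surfaces; see \cite{CO,COM} and the references there. Its usual proof needs only admissibility.

\begin{lemma}\label{lem:euler}
Let $(u,\beta)$ be admissible and let $\eta=\ker(u\frac{dz}{z}+\beta)\subset\bT M|_Z$. Then $\langle e(\eta),[\Sigma]\rangle=\chi(\Sigma_+)-\chi(\Sigma_-)$ for every component $\Sigma$ of $Z$.
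\end{lemma}

\begin{proof}
A small perturbation of $\beta$ changes neither admissibility nor the Euler class, so we may assume that $\beta$ has non-degenerate zeros. Define a vector field $X$ on $Z$ by $\iota_X\Omega=\beta$. Since $\beta(X)=0$, it is also a section of $\eta\subset\R\,z\partial_z\oplus TZ$.

Along $\Gamma$ we have $-du(X)\,\Omega=\beta\wedge du>0$. Thus $X$ points out of $\Sigma_+$, and $-X$ points out of $\Sigma_-$. On a surface $X$ and $-X$ have the same indices. By the Poincar\'e--Hopf theorem \cite[\S6]{Mi}, the indices of $X$ on $\Sigma_\pm$ therefore add up to $\chi(\Sigma_\pm)$.

Off $\Gamma$, the anchor $\eta\to TZ$ is an isomorphism taking $X$ to $X$. It preserves orientation where $u>0$ and reverses it where $u<0$, because $(u\frac{dz}{z}+\beta)\wedge\Omega=u\,\frac{dz}{z}\wedge\Omega$. So the signed count of the zeros of $X$, as a section of $\eta|_\Sigma$, is $\chi(\Sigma_+)-\chi(\Sigma_-)$.
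\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Condition \eqref{eq:euler} is necessary by Lemmas \ref{lem:adm} and \ref{lem:euler}. Assume now that it holds. Choose a function $u$ defining $\Gamma$ and its sides, and a metric on $Z$ with area form $\Omega$. Put $\beta=-{*du}$. Then $\beta\wedge du=|du|^2\,\Omega$, so $(u,\beta)$ is admissible. By Lemma \ref{lem:euler} and \eqref{eq:euler}, the subbundles $\eta|_Z$ and $\ker(u\frac{dz}{z}+\beta)$ of $\bT M|_Z$ have the same Euler number on each component $\Sigma$.

These two subbundles are homotopic. Indeed, $\bT M|_\Sigma\cong\R\oplus T\Sigma$ is trivial, since $\Sigma$ embeds in $\R^3$. In an oriented trivialization, a cooriented plane subbundle is $g^*TS^2$ for its Gauss map $g\colon\Sigma\to S^2$, and its Euler number is $2\deg g$. Maps $\Sigma\to S^2$ of equal degree are homotopic by Hopf's theorem \cite[\S7]{Mi}.

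By the homotopy extension property, $\eta$ is homotopic to a $b$-plane field defined by a form with trace $(u,\beta)$. Proposition \ref{prop:shear}(a) makes it contact along $Z$, still with dividing set $\Gamma$. It is then contact near $A_\delta$ for small $\delta$. Theorem \ref{thm:eli}(a), applied to each component of $M\setminus Z$, deforms it relative to $A_\delta$ to a fully overtwisted $b$-contact structure.
\end{proof}

\subsection{Classification up to $b$-isotopy}

\begin{remark}\label{rem:rel}
In \cite{CO}, two $b$-contact structures $\xi_0,\xi_1$ with isotopic dividing sets are compared by first moving $\xi_0$, by a $b$-isotopy, to a structure $\xi_0'$ that agrees with $\xi_1$ near $Z$. They are called \emph{homotopic relative to $Z$} if $\xi_0'$ and $\xi_1$ are joined by a homotopy of $b$-plane fields that is constant near $Z$. We need this for only one choice of the $b$-isotopy, and the homotopy only has to be constant along $Z$.

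The proof below does not require it, but the existence of $\xi_0'$ follows at once from \eqref{eq:Q}. Write $\xi_i=\ker\alpha_i$, with traces $(u_i,\beta_i)$. After extending the isotopy of dividing sets to a $b$-isotopy, we may assume that $u_0$ and $u_1$ have the same regular zero set and the same signs. Their ratio then extends to a smooth positive function, so after rescaling $\alpha_1$ we have $u_0=u_1$. As $Q$ is linear in $\beta$, the forms $(1-t)\alpha_0+t\alpha_1$ are contact along $Z$, and Lemma \ref{lem:gray} applies with $K=Z$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
A $b$-isotopy moves a $b$-contact structure through $b$-contact structures, and these are admissible by Lemma \ref{lem:adm}.

Conversely, let $\eta_t$ be an admissible homotopy between fully overtwisted structures $\xi_0$ and $\xi_1$. By Proposition \ref{prop:shear}(b), we may assume that every $\eta_t$ is contact along $Z$. Lemma \ref{lem:gray} with $K=Z$ gives a $b$-isotopy $\varphi_t$ such that the homotopy $\varphi_t^*\eta_t$ is constant on an open neighborhood $V$ of $Z$. Its ends $\xi_0$ and $\varphi_1^*\xi_1$ are fully overtwisted. For each of them, pick an overtwisted disk in every component of $M\setminus Z$. Choose $\delta$ so small that $A_\delta$ lies in $V$ and misses these finitely many disks. Theorem \ref{thm:eli}(b), applied to each component, joins $\xi_0$ to $\varphi_1^*\xi_1$ by a path of $b$-contact structures. By Lemma \ref{lem:gray} with $K=M$, the structure $\xi_0$ is $b$-isotopic to $\varphi_1^*\xi_1$, and hence to $\xi_1$.

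Finally, suppose that $\xi_0$ and $\xi_1$ have isotopic dividing sets and are homotopic relative to $Z$. Admissibility depends only on the restriction of a $b$-plane field to $Z$, so the homotopy from $\xi_0'$ to $\xi_1$ in Remark \ref{rem:rel} is admissible. Hence $\xi_1$ is $b$-isotopic to $\xi_0'$, and so to $\xi_0$.
\end{proof}

\end{document}
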